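\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Trans}{\mathit{Trans}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{A short proof of distributional chaos in saturated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Tian proved that, under the specification property, a saturated set contains an uncountable DC1-scrambled set of transitive points, provided that one of its measures is a convex combination of two measures having distal pairs of generic points. We give a short, self-contained proof of this theorem. It uses neither the ergodic theorem, nor the density of ergodic measures, nor the fact that saturated sets are non-empty. The same proof gives a necessary and sufficient condition: the set of measures must contain both marginals of a joining supported away from the diagonal. We also recover the consequences for irregular sets, level sets and recurrence, and extend them to weakly almost periodic points.
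\end{abstract}

\keywords{Saturated set, Specification, Distributional chaos, Irregular set and level set, Recurrence, Joining}
\subjclass[2020]{37B05; 37B20; 37B65; 37C45.}
\maketitle

\section{Introduction}

By a dynamical system $(X,f)$ we mean a continuous map $f$ of a compact metric space $(X,d)$ with more than one point. We write $\M(X)$ for the Borel probability measures on $X$, $\M_f(X)$ for the invariant ones, and $S_\mu$ for the support of $\mu$.

\subsection{Multifractal Analysis and Recurrence}
Distributional chaos goes back to Schweizer and Sm\'{\i}tal \cite{SS}. We consider its strongest version.

\begin{Def}
A pair $x,y\in X$ is \emph{DC1-scrambled} if the set $\{i\ge0: d(f^ix,f^iy)<t\}$ has upper density one for every $t>0$ and lower density zero for some $t>0$. A set is DC1-scrambled if all its pairs of distinct points are.
\end{Def}

Oprocha and \v{S}tef\'ankov\'a \cite{OS} obtained uncountable DC1-scrambled sets from specification and a distal pair. Chen and Tian \cite{CT} found such sets among points with prescribed averages and prescribed recurrence. For a continuous $\varphi:X\to\mathbb R$, let $I_\varphi$ be the set of points $x$ at which $\frac1n\sum_{i<n}\varphi(f^ix)$ diverges, and $R_\varphi(a)$ the set where it tends to $a$. Let $L_\varphi$ be the interval $\{\int\varphi\,d\mu:\mu\in\M_f(X)\}$. A point belongs to $W$, $QW$ or $BR$ if its return times to each of its neighborhoods have, respectively, positive lower density, positive upper density or positive upper Banach density. It belongs to $\Trans$ if its $\omega$-limit set is $X$.

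\begin{maintheorem}\label{thmA}
Let $(X,f)$ have specification, let $\varphi$ be continuous and let $a\in\Int(L_\varphi)$. If $Z$ is $I_\varphi$ or $R_\varphi(a)$, then each of
\[
Z\cap W,\qquad Z\cap(QW\setminus W),\qquad Z\cap(BR\setminus QW)
\]
contains an uncountable DC1-scrambled set of transitive points.
\end{maintheorem}

For the last two sets this is the theorem of \cite[\S1.3]{CT}. It contains the separate theorems of \cite{CT} on irregular sets, level sets and recurrence. Indeed, $I_\varphi\ne\emptyset$ forces $\Int(L_\varphi)\ne\emptyset$, and a system with two invariant measures has some $\varphi$ with $\Int(L_\varphi)\neq\emptyset$. The set $W$ is treated in \cite[\S6.1]{CT} only under an additional hypothesis.

\subsection{DC1 in Saturated Sets}
Let $V_f(x)$ be the set of accumulation points of the measures $\frac1n\sum_{i<n}\delta_{f^ix}$. The \emph{saturated set} of $K\subseteq\M_f(X)$ is $G_K=\{x:V_f(x)=K\}$, and $G_\mu=G_{\{\mu\}}$ is the set of generic points of $\mu$. Sigmund \cite{Sig} showed that under specification $G_K\ne\emptyset$ for every non-empty compact connected $K$, and Pfister and Sullivan \cite{PS} studied the entropy of these sets. A pair $p,q$ is \emph{distal} if $\liminf_{i}d(f^ip,f^iq)>0$.

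Our purpose is to give a simple proof of the main theorem of Chen and Tian, from which they derive the results quoted above.

\begin{maintheorem}[{\cite[\S1.5]{CT}}]\label{thmB}
Let $(X,f)$ have specification and let $K\subseteq\M_f(X)$ be non-empty, compact and connected. Assume that $\theta\mu_1+(1-\theta)\mu_2\in K$, where $\theta\in[0,1]$ and each of $G_{\mu_1}$, $G_{\mu_2}$ contains a distal pair ($\mu_1=\mu_2$ is allowed). Then $G_K\cap U\cap\Trans$ contains an uncountable DC1-scrambled set for every non-empty open $U\subseteq X$.
\end{maintheorem}

It costs nothing more to prove a sharp form. By a \emph{separated joining} we mean an $f\times f$-invariant probability measure on $X\times X$ whose support does not meet the diagonal.

\begin{maintheorem}\label{thmC}
Let $(X,f)$ have specification and let $K\subseteq\M_f(X)$ be non-empty, compact and connected. The following are equivalent.
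\begin{enumerate}
\item Some separated joining has both marginals in $K$.
\item For every non-empty open $U\subseteq X$, the set $G_K\cap U\cap\Trans$ contains an uncountable DC1-scrambled set.
\item $G_K$ contains a DC1-scrambled pair.
\end{enumerate}
\end{maintheorem}

The proof in \cite{CT} starts from the density of ergodic measures. Two lemmas produce orbits whose empirical measures travel inside $K$, and a third interleaves the two distal pairs. These orbits are then glued along a recursively chosen system of times, and tracing errors and gaps are carried through all the estimates. Later papers develop variants of the theorem: Hou and Tian \cite{HT} obtain a stronger kind of chaos under exponential specification, Chen, Hou, Lin and Tian \cite{CHLT} work with shadowing, and Yu \cite{Yu} treats the sets $\{x:V_f(x)\supseteq K\}$ under non-uniform specification.

Our proof rests on one observation (Lemma \ref{greedy}). In any system, a greedy choice gives each invariant measure a generic sequence that is an orbit between consecutive squares, with a rate of convergence \emph{independent of the measure}. Such sequences can therefore be exchanged for one another at the fixed times $(k!)^2$, and a single estimate controls all the empirical measures. The two distal pairs are combined by averaging two measures on $X\times X$. Specification enters in one lemma only, which turns the finished sequences into orbits.

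Several ingredients are borrowed. Moving through $K$ along finer and finer chains is the method of \cite{Sig,PS}, and alternating between common and separated stretches is that of \cite{OS,CT}. Building a pseudo-orbit first and tracing it in average afterwards is the approach to Sigmund's theorem of Dong, Tian and Yuan \cite{DTY} and of Kwietniak, \L\k{a}cka and Oprocha \cite{KLO}. Lemma \ref{trace} is a known tracing lemma (see \cite{KLO} and \cite[Lemma 2.4]{Dow}), with the open set and transitivity added as in \cite{CT}. The greedy step in Lemma \ref{greedy} is the Hilbert space argument familiar from Blackwell's approachability theorem \cite{Bla} and the Maurey--Jones lemma \cite{Jon}. None of these results is assumed below.

\section{Preliminaries}

\subsection{Specification Property}
We use the same definition as \cite{CT}, which does not require periodic points. Intervals of times are intervals of integers.

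\begin{Def}
$(X,f)$ has \emph{specification} if to each $\varepsilon>0$ there corresponds an integer $M(\varepsilon)\ge1$ with the following property. Given $y_1,\dots,y_s\in X$ and integers $0=a_1\le b_1<\dots<a_s\le b_s$ with $a_{l+1}-b_l\ge M(\varepsilon)$, some $x\in X$ satisfies $d(f^ix,f^{i-a_l}y_l)<\varepsilon$ for all $l$ and all $i\in[a_l,b_l]$.
\end{Def}

By compactness the same holds for infinitely many segments, with $\le\varepsilon$ in place of $<\varepsilon$. In particular, for every ball $B$ there are $z\in X$ and $M\ge1$ such that
\begin{equation}\label{visit}
f^{lM}z\in B\quad\text{for all }l\ge0.
\end{equation}

\subsection{Levels of Recurrence}
The next lemma is standard and is needed only for Theorem \ref{thmA}.

\begin{Lem}\label{rec}
Let $(X,f)$ have specification, let $x\in\Trans$, and let $Y\ne X$ be closed with $f(Y)\subseteq Y$.
\begin{enumerate}
\item[(a)] $x\in BR$.
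\item[(b)] If some measure in $V_f(x)$ has full support, then $x\in QW$. If all do, then $x\in W$.
\item[(c)] If some measure in $V_f(x)$ is carried by $Y$, then $x\notin W$. If all are, then $x\notin QW$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $B$ be an open ball about $x$, and take $z,M$ as in \eqref{visit}. The orbit of $x$ comes arbitrarily close to $z$, so its visits to $B$ include arbitrarily long arithmetic progressions of difference $M$. This gives (a).

Along a subsequence on which the empirical measures of $x$ tend to $\mu$, all limit values of the frequency of visits to $B$ lie between $\mu(B)$ and $\mu(\overline B)$. Every subsequence has a further subsequence of this kind, which gives (b). It also gives (c), since $x\notin Y$ and we may take $\overline B$ disjoint from $Y$.
\end{proof}

\section{Proof of Theorems \ref{thmB} and \ref{thmC}}

\subsection{Ergodic Averages along Block Orbits}
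Fix a dense sequence $(g_l)_{l\ge1}$ in $C(X,[0,1])$. The map $\mu\mapsto(2^{-l}\int g_l\,d\mu)_{l\ge1}$ is an affine homeomorphism of $\M(X)$ onto a subset of the real Hilbert space $\ell^2$ of diameter at most $1$. We identify $\M(X)$ with this subset. For a sequence $y=(y_i)_{i\ge0}$ in $X$, put $\E_n(y)=\frac1n\sum_{i<n}\delta_{y_i}$, and let $V(y)$ be the set of accumulation points of $(\E_n(y))_{n\geq1}$.

\begin{Def}
A sequence $y$ is a \emph{block orbit} if it is an orbit segment of $f$ on each block $B_j=[j^2,(j+1)^2)$, $j\ge0$. A point $x$ \emph{follows} $y$ if $\{i:d(f^ix,y_i)\ge t\}$ has density zero for every $t>0$.
\end{Def}

If $x$ follows $y$, then $V_f(x)=V(y)$, because each $g_l$ is uniformly continuous.

\begin{Lem}\label{greedy}
For any dynamical system $(X,f)$ and any $\alpha\in\M_f(X)$, there is a block orbit $y$ in $S_\alpha$ such that $\|\E_n(y)-\alpha\|\le4n^{-1/4}$ for all $n\ge1$.
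\end{Lem}

\begin{proof}
Write $D_n=\sum_{i<n}(\delta_{y_i}-\alpha)$, and suppose that $y_i$ has been chosen for $i<j^2$. Put $h(z)=\sum_{i=0}^{2j}(\delta_{f^iz}-\alpha)$. Since $\alpha$ is invariant, $\int\langle D_{j^2},h(z)\rangle\,d\alpha(z)=0$. Hence $\langle D_{j^2},h(z)\rangle\le0$ for some $z\in S_\alpha$. Fill $B_j$ with the points $z,fz,\dots,f^{2j}z$, which lie in $S_\alpha$. Then
\[
\|D_{(j+1)^2}\|^2=\|D_{j^2}+h(z)\|^2\le\|D_{j^2}\|^2+(2j+1)^2.
\]
As $D_0=0$, this gives $\|D_{j^2}\|^2\le4j^3$ for all $j$. For $n\in B_j$ we get $\|D_n\|\le2j^{3/2}+2j\le4n^{3/4}$.
\end{proof}

\begin{Lem}\label{trace}
Let $(X,f)$ have specification and let $U\subseteq X$ be non-empty and open. Then every block orbit $y$ is followed by some $x\in U\cap\Trans$.
\end{Lem}

\begin{proof}
Take a closed ball in $U$, with center $x_0$ and radius $\varepsilon>0$, and a sequence $(z_m)_{m\ge1}$ all of whose tails are dense in $X$. Put $\varepsilon_m=2^{-m}\varepsilon$ and $M_m=M(\varepsilon_m)$, and choose integers $j_1<j_2<\cdots$ with $j_m\ge mM_m$. For $j_m\le j<j_{m+1}$, let $B_j'$ be $B_j$ without its first $2M_m$ elements. The deleted proportion of $B_j$ is less than $1/m$, and $|B_j|=o(j^2)$, so $\bigcup_jB_j'$ has density one.

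For $m=1,2,\dots$ in turn, specification gives a point $x_m$ whose orbit is $\varepsilon_m$-close
\begin{itemize}
\item to the orbit of $x_{m-1}$ on $[0,j_m^2]$,
\item to $z_m$ at time $j_m^2+M_m$,
\item to $y$ on each $B_j'$ with $j_m\le j<j_{m+1}$.
\end{itemize}
Since $\sum_{l>m}\varepsilon_l=\varepsilon_m$, the points $x_m$ converge to some $x\in U$, and the orbits of $x$ and $x_m$ are within $\varepsilon_m$ on $[0,j_{m+1}^2]$. So the last two items hold for $x$, with $2\varepsilon_m$ in place of $\varepsilon_m$, for every $m$. Hence $x$ is transitive and follows $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Assume (1). Let $\lambda$ be a separated joining with marginals $\mu,\nu\in K$, possibly equal, and let $\zeta>0$ be the minimum of $d$ on $S_\lambda$. Apply Lemma \ref{greedy} to $\lambda$ in $(X\times X,f\times f)$. The two coordinates of the resulting sequence are block orbits $p,q$ with
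\[
\E_n(p)\to\mu,\qquad \E_n(q)\to\nu,\qquad d(p_i,q_i)\ge\zeta\ \text{ for all }i.
\]
Put $y^\nu=q$. For every other $\alpha\in K$, let $y^\alpha$ be given by Lemma \ref{greedy}.

\medskip
\textbf{Step 1: construction.}
Since $K$ is compact and connected, for each $m\ge1$ there is a finite sequence in $K$ that starts and ends at $\mu$, contains $\nu$, is $1/m$-dense in $K$, and has steps shorter than $1/m$. Call it the $m$th \emph{tour}. Write the tours one after another as $\alpha_1,\alpha_2,\dots$.

Enumerate the rationals as $\rho_1,\rho_2,\dots$. Given $s\in\mathbb R$, call the $m$th tour \emph{active} if $\rho_m<s$, and set
\[
(\beta_k,u^k)=
\begin{cases}
(\alpha_k,y^{\alpha_k})&\text{if the index $k$ belongs to an active tour,}\\
(\mu,p)&\text{otherwise.}
\end{cases}
\]
Let $T_0=0$ and $T_k=(k!)^2$ for $k\ge1$, so that $T_{k-1}/T_k\le k^{-2}$. Define
\[
w^s_i=u^k_i\qquad\text{for }T_{k-1}\le i<T_k.
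\]
Each $T_k$ is a square, so $w^s$ is a block orbit. By Lemma \ref{trace} it is followed by a point $x^s\in U\cap\Trans$.

\medskip
\textbf{Step 2: $x^s\in G_K$.}
Write $w=w^s$. All tours start and end at $\mu$, so $\|\beta_{k+1}-\beta_k\|\to0$. Infinitely many tours are active, so the set of accumulation points of $(\beta_k)$ is $K$. Every $u^l$ other than $p$ and $q$ obeys the bound of Lemma \ref{greedy}, so
\[
r_k:=\sup\{\|\E_n(u^l)-\beta_l\|:\ l\ge1,\ n\ge T_k\}\longrightarrow0.
\]
Let $k\geq1$ and $T_k\le n<T_{k+1}$. As $w=u^{k+1}$ on $[T_k,n)$,
\[
\E_n(w)-\E_n(u^{k+1})=\frac{T_k}{n}\bigl(\E_{T_k}(w)-\E_{T_k}(u^{k+1})\bigr).
\]
As $w=u^k$ on $[T_{k-1},T_k)$, we also have $\|\E_{T_k}(w)-\E_{T_k}(u^k)\|\le k^{-2}$. Therefore
\begin{align*}
\|\E_n(w)-\beta_{k+1}\|&\le r_k+k^{-2}+\|\E_{T_k}(u^k)-\E_{T_k}(u^{k+1})\|\\
&\le3r_k+k^{-2}+\|\beta_k-\beta_{k+1}\|\longrightarrow0.
\end{align*}
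Thus $V_f(x^s)=V(w)=K$.

\medskip
\textbf{Step 3: the points $x^s$ are DC1-scrambled.}
Let $s<s'$. Infinitely many tours are active for both parameters, so $w^s=w^{s'}$ on infinitely many of the intervals $[T_{k-1},T_k)$. Infinitely many tours are active for $s'$ but not for $s$. Each of these has an index $k$ with $\alpha_k=\nu$, and then $w^s=p$ and $w^{s'}=q$ on $[T_{k-1},T_k)$.

A union of infinitely many intervals $[T_{k-1},T_k)$ has upper density one, and removing a set of density zero does not change this. Since $x^s$ and $x^{s'}$ follow $w^s$ and $w^{s'}$, the sets
\[
\{i:d(f^ix^s,f^ix^{s'})<t\}\quad(t>0)\qquad\text{and}\qquad\{i:d(f^ix^s,f^ix^{s'})\ge\zeta/2\}
\]
all have upper density one. So $x^s\ne x^{s'}$, and this pair is DC1-scrambled. The set $\{x^s:s\in\mathbb R\}$ proves (2).

\medskip
Clearly (2) implies (3). Finally, let $x,y\in G_K$ be DC1-scrambled. For some $t>0$, the empirical measures of $(x,y)$ under $f\times f$ give the open set $\{d<t\}$ a mass that tends to zero along a subsequence. Any accumulation point of this subsequence is invariant, vanishes on $\{d<t\}$, and has its marginals in $V_f(x)=V_f(y)=K$. So (3) implies (1). \qed

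\subsection{Proof of Theorem \ref{thmB}}
For $l=1,2$, take a distal pair in $G_{\mu_l}$, and let $\lambda_l$ be an accumulation point of its empirical measures under $f\times f$. Then $\lambda_l$ is a separated joining with both marginals equal to $\mu_l$. Hence $\theta\lambda_1+(1-\theta)\lambda_2$ is a separated joining with both marginals equal to $\theta\mu_1+(1-\theta)\mu_2\in K$, and Theorem \ref{thmC} applies. \qed

\section{Proof of Theorem \ref{thmA}}

In this section $(X,f)$ has specification. Let $\mathcal D$ be the set of $\mu\in\M_f(X)$ such that some separated joining has both marginals equal to $\mu$. This set is convex. If a separated joining has marginals $\mu$ and $\nu$, then averaging it with its image under $(x,y)\mapsto(y,x)$ shows that $\frac12(\mu+\nu)\in\mathcal D$.

\subsection{Measures with Small and Full Support}
Both lemmas below use the standard device of periodic tracing. For its use in producing a distal pair, compare \cite[Lemma 3.3]{Yu}.

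\begin{Lem}\label{small}
For every non-empty open interval $J\subseteq L_\varphi$, there is a non-empty closed invariant set $Y$ such that $\int\varphi\,d\mu\in J$ for all $\mu\in\M_f(X)$ carried by $Y$.
\end{Lem}

\begin{proof}
Take $[b-\eta,b+\eta]\subseteq J$ with $\eta>0$. Lemmas \ref{greedy} and \ref{trace} give a point $y\in R_\varphi(b)$. Choose $\varepsilon>0$ such that $\varphi$ varies by at most $\eta/2$ over distances at most $\varepsilon$. For $N>M(\varepsilon)$, let $x$ trace the initial orbit segment of $y$ within $\varepsilon$ on every interval $[lN,(l+1)N-M(\varepsilon)]$, $l\ge0$. If $N$ is large, the average of $\varphi(f^ix)$ over each $[lN,(l+1)N)$ is within $\eta$ of $b$. Hence
\[
\Bigl|\sum_{i<n}\varphi(f^iz)-nb\Bigr|\le n\eta+4N\max|\varphi|\qquad(n\ge1)
\]
for all $z$ in the orbit of $x$, and so for all $z$ in its closure $Y$. Integrate with respect to $\mu$, divide by $n$ and let $n\to\infty$.
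\end{proof}

\begin{Lem}\label{full}
$\mathcal D$ contains a measure with full support.
\end{Lem}

\begin{proof}
Fix two points at distance $4c>0$ and put $M=M(c)$. Every point of $X$ is at distance at least $2c$ from one of the two. So for each $z\in X$, specification gives $z'$ with $d(f^{lM}z,f^{lM}z')\ge c$ for all $l\ge0$. By uniform continuity of $f^0,\dots,f^{M-1}$, there is $\zeta>0$, independent of $z$, such that $d(f^iz,f^iz')\ge\zeta$ for all $i\ge0$.

Let $C_1,C_2,\dots$ be closed balls of positive radius such that each non-empty open set contains one of them. Take $z_m$ satisfying \eqref{visit} for $C_m$, and $\lambda_m\in V_{f\times f}(z_m,z_m')$. Then $\lambda_m$ is carried by $\{d\ge\zeta\}$ and $\lambda_m(C_m\times X)>0$. So $\sum_m2^{-m}\lambda_m$ is a separated joining whose first marginal has full support. The mean of its two marginals is the required measure.
\end{proof}

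\subsection{Choice of the Saturated Sets}
Take disjoint non-empty open intervals $J_1,\dots,J_4\subseteq L_\varphi$, the first two to the left of $a$ and the last two to the right. Let $Y_1,\dots,Y_4$ be given by Lemma \ref{small}, and let $\mu_l$ be an invariant measure on $Y_l$. The sets $Y_l$ are pairwise disjoint, since a non-empty intersection would carry an invariant measure. In particular none of them contains a transitive point. Transitive points exist by Lemma \ref{trace}, so $Y=\bigcup_lY_l\ne X$.

The products $\mu_1\times\mu_2$ and $\mu_3\times\mu_4$ are separated joinings. Thus $\mu^-=\frac12(\mu_1+\mu_2)$ and $\mu^+=\frac12(\mu_3+\mu_4)$ belong to $\mathcal D$, and $\int\varphi\,d\mu^-<a<\int\varphi\,d\mu^+$. A convex combination of them gives $\mu\in\mathcal D$, carried by $Y$, with $\int\varphi\,d\mu=a$. Mixing the measure of Lemma \ref{full} with $\mu^-$ or $\mu^+$ if necessary, we also get $\sigma\in\mathcal D$ with full support and $\int\varphi\,d\sigma=a$. Choose $K$ from the following table, in which brackets denote segments of measures.
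\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & W & QW\setminus W & BR\setminus QW\\ \hline
R_\varphi(a) & \{\sigma\} & [\sigma,\mu] & \{\mu\}\\
I_\varphi & [\sigma,\tfrac12(\sigma+\mu^+)] & [\sigma,\mu^+] & [\mu,\mu^+]
\end{array}
\]
Each $K$ meets $\mathcal D$, so by Theorem \ref{thmC} the set $G_K\cap\Trans$ contains an uncountable DC1-scrambled set. By Lemma \ref{rec}, $G_K\cap\Trans$ lies in the set heading the column. In the first row the integral of $\varphi$ equals $a$ throughout $K$, so $G_K\subseteq R_\varphi(a)$. In the second row it is not constant on $K$, so $G_K\subseteq I_\varphi$. \qed

\section{Applications}

\subsection{Systems with Specification}
Some condition on $K$ is needed in Theorem \ref{thmB}. Suppose that $f$ has specification and a fixed point $e$, as the full shift does. Let $\mu=\frac23\delta_e+\frac13\sigma$, where $\sigma$ is invariant with full support. Any measure on $X\times X$ with both marginals $\mu$ gives $(e,e)$ mass at least $\frac13$. So $G_\mu$ contains neither a DC1-scrambled pair nor a distal pair. The hypothesis under which $W$ is treated in \cite[\S6.1]{CT} is that every fully supported invariant measure has a distal pair of generic points. It therefore fails for all these systems, whereas Theorem \ref{thmA} applies to them.

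\subsection{Systems without Specification}
A system has the \emph{asymptotic average shadowing property} if every sequence $y$ with $\frac1n\sum_{i<n}d(fy_i,y_{i+1})\to0$ is followed by some point. Block orbits are sequences of this kind, because the squares have density zero. Specification was used in the proof of Theorem \ref{thmC} only through Lemma \ref{trace}. Hence Theorems \ref{thmB} and \ref{thmC} hold under this property too, with $G_K$ in place of $G_K\cap U\cap\Trans$.

\section{Comments and Questions}

In \cite[\S4]{CT} the levels $QW\setminus W$ and $BR\setminus QW$ are subdivided further. The statements about these finer levels are deduced there from Theorem \ref{thmB} by other choices of $K$, and we have not repeated those deductions. Chen and Tian also ask whether DC1 occurs among the almost periodic points of a system with specification. Our argument does not address this question, since Lemma \ref{trace} gives no control over the gaps between return times.

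\end{document}
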